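# Uniqueness and locality of monomer–dimer ground states on graphs of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Liu proved that the disordered monomer–dimer model has a unique, locally determined ground state on unimodular Galton–Watson trees, under conditions on the edge weights, the vertex weights and the degrees. We prove this on every graph of bounded degree, uniformly in the graph and the boundary condition, provided the edge-weight law is atomless and its support extends low enough. This answers the correlation decay question of Lam and Sen for every atomless law on $[0,\infty)$ with $0$ in its support, including the exponential law. On trees of bounded degree, and on all unimodular Galton–Watson trees, we need only that the edge-weight law is atomless.

## 1. Introduction

Let $G$ be a locally finite simple graph. Give its edges weights $W_e$ with law $\omega$ and its vertices weights $X_v$ with law $\xi$, all independent. **Throughout, $\omega$ is atomless and $\xi$ is an arbitrary law on $\mathbb R$.** No moments are assumed.

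On a finite graph, a matching $M$ is *optimal* if it maximises $\sum_{e\in M}W_e+\sum_{v\text{ uncovered}}X_v$. Equivalently, it maximises
$$w(M)=\sum_{e\in M}w_e,\qquad w_{uv}=W_{uv}-X_u-X_v .$$
The case $\xi=\delta_0$ is maximum weight matching. On any graph, $M$ is a *ground state* if $w(M'\setminus M)\le w(M\setminus M')$ for every matching $M'$ with $M\triangle M'$ finite.

For an edge $e$ and $r\geq1$, let $\Lambda_r$ be the subgraph induced by the vertices within distance $r$ of $e$. Let $S_r$ be the set of vertices at distance exactly $r$. Call $e$ *$r$-determined* if all optimal matchings of all the graphs $\Lambda_r-A$, $A\subseteq S_r$, agree on whether they contain $e$. Put
$$\rho_r(G,e)=\mathbb P(e\text{ is not $r$-determined}).$$
In this definition the boundary condition $A$ may depend on the weights.

### Previous results

* Gamarnik, Nowicki and Swirszcz [GNS] proved correlation decay on regular and Poisson Galton–Watson trees, for $\xi=\delta_0$ and exponential $\omega$.
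* Enriquez, Liu, Ménard and Perchet [ELMP] proved local convergence in law of optimal matchings when the limit is a unimodular Galton–Watson tree, $\xi=\delta_0$, and $\omega$ is integrable.
* Kang and Liu [KL, Theorem 1] proved almost sure uniqueness and locality on unimodular Galton–Watson trees under three conditions:
  1. $\xi$ is bounded below and has no atom except possibly at its minimum;
  2. the support of $\omega$ contains an interval ending at its supremum;
  3. the degree law has a second moment.
* Krishnan and Ray [KR] proved, for a class of absolutely continuous laws, that the ground states of tori converge to a ground state of $\mathbb Z^d$ that is a function of the weights. Their result concerns limits of tori and does not cover arbitrary boundary conditions.
* Lam and Sen [LS, Question 1.2] asked whether $\rho_r\to0$ uniformly over graphs of maximum degree at most $D$, for $\xi=\delta_0$ and atomless $\omega$ on $[0,\infty)$. For exponential $\omega$ they proved this when $\Lambda_r$ is a tree, with an exponential rate, and when $D\le3$, with rate $O(\log r/r)$. The general statement is recorded as a conjecture in the recent paper [JLS].

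### New results

**Theorem 1.** *Let $D\ge2$. There is a sequence $\eta_r\to0$, depending only on $D,\omega,\xi$, with the following property. For every graph $G$ of maximum degree at most $D$ and every edge $e$, we have $\rho_r(G,e)\le\eta_r$ in each of these cases:*

* **(A)** *$\inf\operatorname{supp}\omega\le2\inf\operatorname{supp}\xi$, which is automatic if $\omega$ is unbounded below;*
* **(B)** *$\Lambda_r$ is a tree.*

Let $\pi$ be a law on $\{0,1,\dots\}$ with mean $\mu\in(0,\infty)$. In the unimodular Galton–Watson tree, the root has offspring law $\pi$ and the other vertices have offspring law $\hat\pi(k)=(k+1)\pi(k+1)/\mu$.

**Theorem 2.** *On every unimodular Galton–Watson tree, almost surely every edge is $r$-determined for some $r$.*

**Corollary 3.** *Let $G$ be a graph of bounded degree with (A) holding, or a tree of bounded degree, or a unimodular Galton–Watson tree. Fix a root $o$. Almost surely the following hold.*

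1. *$G$ has exactly one ground state $\mathbb M$.*
2. *Let $(G_n,o_n)$ be finite rooted weighted graphs whose weighted balls of each fixed radius are eventually isomorphic to those of $(G,o)$. Then any optimal matchings of the $G_n$ converge locally to $\mathbb M$.*

*Proof.* A ground state restricts to an optimal matching of $\Lambda_r-A$, where $A\subseteq S_r$ is the set of vertices it matches outside $\Lambda_r$. So the state of an $r$-determined edge is the same in all ground states of all weighted graphs with the same ball $\Lambda_r$. In particular, an $r$-determined edge is $(r+1)$-determined. By Theorems 1 and 2, almost surely every edge is eventually determined. This gives uniqueness and convergence. For existence, take a limit of optimal matchings along an exhaustion by finite subgraphs. ∎

Thus all three conditions of [KL] can be removed, and under (A) the conclusion holds without any tree structure or unimodularity. Theorem 1 answers the question of Lam and Sen for every $D$ whenever $0\in\operatorname{supp}\omega$, and for every atomless law on trees. It also shows that $\mathbb Z^d$ has exactly one ground state for exponential or uniform $[0,1]$ edge weights with $\xi=\delta_0$, and for Gaussian edge weights with any $\xi$.

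Some condition on atoms is needed: with $\omega=\delta_1$ and $\xi=\delta_0$, both perfect matchings of $\mathbb Z$ are ground states. We do not settle the Lam–Sen question for laws bounded away from $0$ on graphs with cycles, and we give no explicit rate.

### Method

If the boundary has an influence, there is a long path with two properties. It is *tight*: both of its alternating matchings are nearly optimal. It is also *separated*: its alternating sums stay away from zero.

We show that the expected number of tight paths grows at an arbitrarily small exponential rate. We then show that local changes of the weights can destroy separation at any subset of linearly many places while preserving tightness. Separated paths therefore form an exponentially small fraction of the tight ones. The changes on the path are permutations of its weights, so $\omega$ may be singular. Odd cycles are handled by Edmonds' duality.

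Several ideas come from earlier work. The path is built as in Wästlund's analysis of "reasonable moves" [W]. Isolating a stretch of a disagreement path appears in [KR]. The counting is in the spirit of Kesten's pattern theorem [K]. The separate proof of Theorem 2 starts from the invariant of [KL].

### Conventions

Let $Q(t)=\sup_a\omega([a,a+t])$. Since $\omega$ is atomless, $Q(t)\to0$ as $t\to0$.

If each of $m$ events has conditional probability at most $p\le 1$ given the outcomes of the preceding ones, then
$$\mathbb P(\text{at least }k\text{ occur})\le2^mp^k.\tag{1}$$

Paths are self-avoiding. For $P=(v_0,\dots,v_n)$ write $e_j=v_jv_{j+1}$ and $w_j=w_{e_j}$. The edge $e_j$ is *even* or *odd* according to the parity of $j$. The total weights of the even and odd edges are $w_{\rm ev}$ and $w_{\rm odd}$. For $i<k$ with $k-i$ odd, put
$$\operatorname{alt}(i,k)=w_i-w_{i+1}+\dots+w_{k-1}.$$
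If $P$ lies in $H$, put $H_j=H-\{v_0,\dots,v_{j-1}\}$ and $H-P=H_{n+1}$.

## 2. Reduction to paths

For a finite graph $H$, let $\operatorname{val}(H)$ be the maximum of $w(M)$. The *bonus* $B(v,H)=\operatorname{val}(H)-\operatorname{val}(H-v)$ satisfies the standard recursion (see [AS, LS])
$$B(v,H)=\max\Big(0,\ \max_{u\sim v}\big(w_{uv}-B(u,H-v)\big)\Big).\tag{2}$$
It follows by considering the partner of $v$.

Until Section 6 we work in one of two settings.

* **General setting.** $H$ is any finite graph of maximum degree at most $D$. Either $\omega$ is unbounded below or $\inf\operatorname{supp}\omega<2\inf\operatorname{supp}\xi$.
* **Forest setting.** $H$ is a finite forest of maximum degree at most $D$.

Fix $\delta\in(0,1)$ and put $\gamma=\delta/5$. All constants, and the meaning of "large", are independent of $H$.

**Proposition 4.** *Let $o$ be a vertex of $H$, and let $S$ be a set of vertices at distance at least $r$ from $o$. Then, uniformly in $H,o,S$,*
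$$\mathbb P\big(\exists A\subseteq S:\ |B(o,H)-B(o,H-A)|\ge\delta\big)\to0\qquad(r\to\infty).$$

*Proof of Theorem 1 from Proposition 4.* Add $\eta>0$ to every $X_v$. By (2) and induction, this changes each quantity $X_v+B(v,H)$ by at most $\eta$. It therefore changes $B(o,H)-B(o,H-A)$ by at most $2\eta$. Under (A), the shifted weights belong to the general setting. As $\eta$ is arbitrary, Proposition 4 holds under (A).

Let $e=uv$. For $A\subseteq S_r$, put
$$K(A)=B(u,\Lambda_r-A-e)+B(v,\Lambda_r-A-u).\tag{3}$$
This equals $\operatorname{val}(\Lambda_r-A-e)-\operatorname{val}(\Lambda_r-A-u-v)$. So $e$ lies in every optimal matching of $\Lambda_r-A$ if $w_e>K(A)$, and in none if $w_e<K(A)$. Since $K(\emptyset)+X_u+X_v$ is independent of $W_e$,
$$\rho_r(G,e)\le Q(4\delta)+\mathbb P\big(\max_A|K(A)-K(\emptyset)|\ge2\delta\big).$$
Apply Proposition 4 to both terms of (3), and then let $\delta\to0$. ∎

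**Lemma 5.** *Suppose that $A$ is at distance greater than $n$ from $o$ and that $|B(o,H)-B(o,H-A)|\ge d>0$. Then there is a path $P$ of length $n$ from $o$ such that*
$$\operatorname{alt}(i,k)\ge d+\underline Z_i+\underline Z_k\qquad(i<k,\ k-i\text{ odd}),$$
*where $\underline Z_j$ is the smaller of $B(v_j,H_j)$ and $B(v_j,H_j-A)$.*

*If $B(o,H)>B(o,H-A)$, then in addition every initial subpath $P'$ of odd length satisfies $\operatorname{val}(H)=w_{\rm ev}(P')+\operatorname{val}(H-P')$.*

*Proof.* Let $\overline Z_j$ be the larger of the two bonuses, and suppose inductively that $\overline Z_j\ge\underline Z_j+d$. Then $\overline Z_j>0$. In the graph giving $\overline Z_j$, choose a neighbour $v_{j+1}$ that attains the maximum in (2).

Now delete $v_j$. The bonus of $v_{j+1}$ in that graph is $w_j-\overline Z_j$. By (2), its bonus in the other graph is at least $w_j-\underline Z_j$. So the gap is again at least $d$, the two graphs exchange roles, and
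$$w_j=\overline Z_j+\underline Z_{j+1},\qquad w_j\le\underline Z_j+\overline Z_{j+1}.$$
Use the equality for the terms of $\operatorname{alt}(i,k)$ with a plus sign, and the inequality for the others. This gives $\operatorname{alt}(i,k)\ge\overline Z_i+\underline Z_k$.

If $H$ gives the larger bonus at $o$, it does so at every even $j$. For these $j$ we have $w_j=\operatorname{val}(H_j)-\operatorname{val}(H_{j+2})$. Summing proves the last claim. ∎

Let $P$ be a path from $o$ of odd length $n\geq3$ that avoids $S$. In the general setting put $a_j=0$. In the forest setting, let $F_j$ be the component of $v_j$ after the edges of $P$ are deleted, and put
$$b_j=B(v_j,F_j),\qquad a_j=\min_{A\subseteq S}B(v_j,F_j-A).$$
In both settings, (2) gives $0\le a_j\le\underline Z_j$ for every $A\subseteq S$.

We use three definitions.

* An interval of indices is **separated** if $\operatorname{alt}(i,k)\ge\delta+a_i+a_k$ for all $i<k$ in it with $k-i$ odd.
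* $P$ is an **$\varepsilon$-witness** if $\{0,\dots,n\}$ is separated, $\operatorname{val}(H)=w_{\rm ev}+\operatorname{val}(H-P)$, and $w_0+w_{n-1}\le\varepsilon n$.
* $P$ is **$\varepsilon$-tight** if $\operatorname{val}(H)\le\operatorname{val}(H-P)+\min(w_{\rm ev},w_{\rm odd})+\varepsilon n$.

Since $w_{\rm ev}-w_{\rm odd}=\operatorname{alt}(0,n)=w_0+w_{n-1}-\operatorname{alt}(1,n-1)$, an $\varepsilon$-witness satisfies
$$0\le w_{\rm ev}-w_{\rm odd}\le\varepsilon n.\tag{4}$$

The main estimate is the following.

**Proposition 6.** *There are $\varepsilon,b>0$ and $L_*$ such that, if $n$ is large and odd and $\operatorname{dist}(o,S)>n+L_*$, then an $\varepsilon$-witness of length $n$ exists with probability at most $e^{-bn}$.*

*Proof of Proposition 4 from Proposition 6.* Let $n_0$ be the largest odd integer at most $r/2$. With probability tending to $1$, uniformly in $H$, both of the following hold:

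* all edges at $o$ have $w_e\le\sqrt r$;
* every path of length $n_0$ from $o$ has an even $j\ge r/4$ with $w_j\le\sqrt r$.

Indeed, the even edges of a path have independent weights. So for large $r$ the second statement fails with probability at most $D^r\,\mathbb P(w_e>\sqrt r)^{r/10}$.

Suppose both hold and $B(o,H)\ge B(o,H-A)+\delta$ for some $A\subseteq S$. For large $r$, Lemma 5 then gives an $\varepsilon$-witness of some length $n=j+1\in[r/4,r/2]$. This has probability at most $re^{-br/4}$.

Suppose instead that $B(o,H-A)\ge B(o,H)+\delta$. The first step in the proof of Lemma 5 gives a neighbour $v$ of $o$ with $B(v,H-o)\ge B(v,H-o-A)+\delta$. Apply the preceding case to each of the at most $D$ neighbours. ∎

Sections 3–5 prove Proposition 6.

## 3. There are few tight paths

**Lemma 7.** *For every $\beta>0$ there is $\varepsilon>0$ such that, for large odd $n$, the expected number of $\varepsilon$-tight paths of length $n$ from $o$ is at most $e^{\beta n}$.*

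*Proof.* Choose $\theta>0$ with $\sum_{i\le2\theta n}\binom niD^i\le e^{\beta n/2}$ for large $n$. Choose $t>0$ with $2(D^2Q(2t))^\theta\le1/D$. Put $\varepsilon=\theta t/2$.

Fix a path $P$. At step $j$, give each neighbour $u$ of $v_j$ in $H_j$ the *score* $w_{v_ju}-B(u,H_{j+1})$. Call the step *close* if two scores differ by at most $t$.

Condition on all vertex weights and on the edge weights in $H_{j+1}$. This determines which later steps are close. The scores at step $j$ are then independent, and their laws are translates of $\omega$. So step $j$ is close with conditional probability at most $D^2Q(2t)$. By (1), applied in decreasing order of $j$, the path has more than $\theta n$ close steps with probability at most $D^{-n}$. The expected number of such paths is at most $1$.

Define the regret
$$R_j=B(v_j,H_j)+B(v_{j+1},H_{j+1})-w_j .$$
By (2), $R_j\ge0$, and no score exceeds that of $v_{j+1}$ by more than $R_j$. If $P$ is $\varepsilon$-tight, then
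$$\sum_{j<n}R_j=\operatorname{val}(H_0)+\operatorname{val}(H_1)-\operatorname{val}(H_n)-\operatorname{val}(H_{n+1})-w_{\rm ev}-w_{\rm odd}\le2\varepsilon n .$$
Here we used $\operatorname{val}(H_1)\le\operatorname{val}(H)$ and $\operatorname{val}(H_n)\ge\operatorname{val}(H-P)$. Hence at most $\theta n$ steps have $R_j>t$.

At a step that is not close and has $R_j\le t$, the vertex $v_{j+1}$ is the unique neighbour of highest score. It is therefore determined by the weights and by $v_0,\dots,v_j$. So, given the weights, a tight path with at most $\theta n$ close steps is specified by at most $2\theta n$ exceptional steps and the choices made there. There are at most $e^{\beta n/2}$ such paths. ∎

## 4. Two local changes of the weights

Fix a path $P$ of odd length $n$.

### Permuting weights on the path

Let $T\geq1$ and an even integer $c$ be given. An even edge $e_j$ is *moderate* if $|W_{e_j}|,|X_{v_j}|,|X_{v_{j+1}}|\le T$. In that case $w_j\le3T$.

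A *group* is an interval $\{ic,\dots,(i+1)c-1\}\subseteq\{0,\dots,n\}$. We identify indices with vertices of $P$. For a group $\Gamma$, let $\Gamma^\circ$ be the smallest interval containing all its moderate edges.

Call $\Gamma$ **flexible** if it contains a moderate edge and has the following property. Let $u_j\ge0$, $j\in\Gamma$, be any numbers with $u_j+u_{j+1}\le3T+1$ for each moderate edge $e_j$ in $\Gamma$. Then there are a permutation of the values $W_e$ on the even edges of $\Gamma$, and numbers $h_j$ vanishing outside $\Gamma^\circ$, such that:

* **(F1)** the new weights satisfy $\tilde w_j=w_j+h_j+h_{j+1}$ for all $j$, and $\sum_jh_j=0$;
* **(F2)** $u_j+h_j\ge0$ on $\Gamma$;
* **(F3)** $u_i+h_i\le\gamma$ and $u_k+h_k\le\gamma$ for some odd $i$ and even $k>i$ in $\Gamma^\circ$.

Such a permutation preserves $w_{\rm ev}$ and $w_{\rm odd}$. Flexibility depends only on the weights of the edges and vertices of $P$.

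**Lemma 8.** *One can choose $T$ and $c$ so that, for every $P$, the probability that more than $n/(100c)$ groups are not flexible is at most $(2D)^{-n}$.*

*Proof.* Put $\lambda=(4D)^{-400}$ and make the following choices in order.

* Choose $T$ so that the probability $p_T$ that an even edge is not moderate satisfies $4\sqrt{p_T}\le\lambda$.
* Choose an even $N$ with $N/2>4T/\gamma+1$.
* Choose $\kappa\in(0,\gamma/4]$ with $N^2Q(4\kappa)\le\lambda^N/2$.

Split the indices into consecutive *units* of length $2N$, ignoring any remainder. A unit is *rich* if it has two moderate edges $f,f'$ with $2\kappa<|W_f-W_{f'}|\le\gamma/2$.

Among any $N/2$ numbers in $[-T,T]$, two differ by at most $\gamma/2$. So a unit that is not rich either has more than $N/2$ non-moderate even edges, or has two even edges whose $W$-values are within $2\kappa$. This has probability at most $2^Np_T^{N/2}+N^2Q(4\kappa)\le\lambda^N$. The units are independent. By (1), outside an event of probability at most $2^n\lambda^{n/400}=(2D)^{-n}$, at most $n/(400N)$ units are not rich.

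Cover $[-T,T]$ by $q_0$ consecutive half-open cells of length $\kappa$. Each rich unit provides a *low* cell and a *high* cell, containing its two values. These cells are not adjacent. Any number in the high cell exceeds any number in the low cell by an amount in $[\kappa,\gamma]$.

Choose an integer $\nu$ with $\nu\kappa>3T+1$. Let a group consist of $c'=2q_0^2(4\nu+2)$ units, so that $c=2Nc'$. Since $\frac{n}{400N}\big/\frac{c'}2=\frac n{100c}$, it suffices to show that a group is flexible whenever at least half its units are rich. Such a group has units $U_1<\dots<U_{4\nu+2}$ that provide the same pair of cells.

Consider exchanging the $W$-values of even edges $e_p,e_{p'}$ with $p<p'$, and put $d=W_{e_{p'}}-W_{e_p}$. This has the form (F1), with $h_j=d$ for odd $j\in(p,p']$ and $h_j=-d$ for even $j\in(p,p']$. The effects of exchanges of disjoint pairs add up.

For $t=1,\dots,\nu$, pair the high edge of $U_t$ with the low edge of $U_{\nu+1+t}$. Let $J$ be the union of the corresponding intervals $(p,p']$. On its interval, each exchange lowers the odd values of $u+h$ by an amount in $[\kappa,\gamma]$ and raises the even values.

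Perform these exchanges one at a time, stopping as soon as some odd $i\in J$ has $u_i+h_i\le\gamma$. No value becomes negative. Every interval contains $U_{\nu+1}$, which has an odd index with $u_j\le3T+1<\nu\kappa$. So the stopping condition is met after at most $\nu$ exchanges.

Repeat this with $U_{2\nu+2},\dots,U_{4\nu+2}$, interchanging high with low and odd with even. These exchanges act to the right of $J$ and give the even index $k$. ∎

From now on $T$ and $c$ are fixed.

### Shielding the path from its surroundings

For an integer $L\ge1$ and an index $j$, we define a set $E_j$ of at most $D^{L+1}$ edges off the path. We also define when $j$ is *$L$-regular*, and when new edge weights $\tilde W$ on $E_j$ *shield* $j$. Tildes always refer to the new weights.

**General setting.**

* $E_j$ consists of the edges at $v_j$ that are not edges of $P$.
* $j$ is $L$-regular if $X\ge-L$ at $v_j$ and at all its neighbours.
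* $j$ is shielded if $\tilde w_f\le0$ for all $f\in E_j$.

**Forest setting.** Fix $\alpha_1<\alpha_2$ with $\omega((-\infty,\alpha_1])=\omega([\alpha_2,\infty))=1/3$. Root $F_j$ at $v_j$, and give the edges at the root depth $1$.

* $E_j$ consists of the edges of $F_j$ of depth at most $L$.
* $j$ is $L$-regular if every path $v_j=x_0,\dots,x_L$ in $F_j$ has an index $2t+1\le L$ with
$$X_{x_0}+X_{x_{2t+1}}>\alpha_1-t(\alpha_2-\alpha_1).\tag{5}$$
* $j$ is shielded if $\tilde W_f\le\min(W_f,\alpha_1)$ for $f\in E_j$ of odd depth, and $\tilde W_f\ge\max(W_f,\alpha_2)$ for $f\in E_j$ of even depth.

To *lazily resample* an edge is to keep $W_f$ with probability $1/2$, and otherwise replace it by an independent sample from $\omega$.

**Lemma 9.**

1. *For every $\theta>0$ there is $L$ such that, for every $P$, the probability that more than $\theta n$ indices are not $L$-regular is at most $(2D)^{-n}$.*
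2. *There is $p_L>0$ with the following property. If $j$ is $L$-regular, lazy resampling makes each $f\in E_j$ meet its shielding requirement with probability at least $p_L$, given the original weights.*
3. *In the forest setting, suppose that $j$ is $L$-regular and shielded, that the other weights in $F_j$ are unchanged, and that $\operatorname{dist}(v_j,S)>L$. Then $\tilde a_j=\tilde b_j\le b_j$.*

*Proof.* (1) In the general setting, at most $(D+1)(n+1)$ vertices are involved, and each affects at most $D+1$ indices. Apply inequality (1) to the events $\{X_v<-L\}$.

In the forest setting the trees $F_j$ are disjoint, so the indices are regular independently. For any $x$, an index is irregular with probability at most
$$\mathbb P(X<-x)+D^L\prod_{2t+1\le L}\mathbb P\big(X\le\alpha_1+x-t(\alpha_2-\alpha_1)\big).$$
The factors tend to $0$ as $t\to\infty$, so the second term tends to $0$ as $L\to\infty$. Take $x$ large, then $L$ large, and apply inequality (1).

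(2) In the forest setting take $p_L=1/6$. In the general setting, an edge $uv\in E_j$ almost surely satisfies
$$X_u+X_v\ge2\max(-L,\inf\operatorname{supp}\xi)>\inf\operatorname{supp}\omega .$$
So $\omega((-\infty,X_u+X_v])$ is bounded below by a positive constant.

(3) By (2), the bonus at the root of a tree is nondecreasing in the weights at odd depth and nonincreasing in those at even depth. Thus $\tilde b_j\le b_j$.

Suppose that deleting some $A\subseteq S$ changed the new bonus. Lemma 5 would give a path of length $L$ from $v_j$ in $F_j$ on which every $\widetilde{\operatorname{alt}}(0,2t+1)$ is positive. But
$$\widetilde{\operatorname{alt}}(0,2t+1)\le(t+1)\alpha_1-t\alpha_2-X_{x_0}-X_{x_{2t+1}},$$
which is negative for the index in (5). Hence $\tilde a_j=\tilde b_j$. ∎

## 5. Proof of Proposition 6

### Constants

Put $s_0=\lceil600Tc^2/\gamma\rceil$ and $\ell_1=\lceil600Tc/\gamma\rceil$. For $s=1,\dots,s_0$, given $\ell_s$, define the following in order.

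* $L_s$ is given by Lemma 9(1) with $\theta=1/(50c\ell_s)$.
* $q_s=p_{L_s}^{\,6c\ell_sD^{L_s+1}}/(3c\ell_s)!$ and $\beta_s=\log(1+q_s)/(20c\ell_s)$.
* $\varepsilon_s$ is given by Lemma 7 with $\beta=\beta_s$.
* $\ell_{s+1}$ is an integer larger than both $\ell_s$ and $6T/\varepsilon_s$.

Put $\varepsilon=\frac12\min_s\varepsilon_s$ and $L_*=\max_sL_s$.

Fix a path $P$ of length $n$ from $o$. Call it *typical* if at most $n/(100c)$ groups are not flexible and, for each $s$, at most $n/(50c\ell_s)$ indices are not $L_s$-regular. By Lemmas 8 and 9,
$$\mathbb P(P\text{ is not typical})\le(s_0+1)(2D)^{-n}.\tag{6}$$

### The counting argument

Split the indices into consecutive *$s$-blocks* of $6\ell_s$ groups each, ignoring any remainder. For a set $\mathcal J$ of $s$-blocks, the *$\mathcal J$-modification* is the following random operation. The sets $E_j$ are taken with $L=L_s$.

1. Lazily resample every edge of $\bigcup E_j$, where $j$ runs over the blocks in $\mathcal J$.
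2. In each block of $\mathcal J$, permute the $W$-values of the even edges uniformly at random.

All choices are independent. For fixed $P$, $s$ and $\mathcal J$, this operation preserves the law of the weights.

Let $\mathcal F_{s,\mathcal J}$ be the event that $P$ is $\varepsilon_s$-tight and its non-separated $s$-blocks are exactly those in $\mathcal J$. For fixed $s$ these events are disjoint.

**Lemma 10.** *Let $n$ be large, and fix weights for which $P$ is a typical $\varepsilon$-witness. Then there are $s\le s_0$ and a set $\mathcal G$ of at least $n/(10c\ell_s)$ $s$-blocks with the following property. For every $\mathcal J\subseteq\mathcal G$, the $\mathcal J$-modification produces weights in $\mathcal F_{s,\mathcal J}$ with probability at least $q_s^{|\mathcal J|}$.*

We first deduce Proposition 6. Summing over all sets $\mathcal J$ of $s$-blocks, let
$$\Phi_s=\sum_{\mathcal J}\mathbb P\big(\text{the $\mathcal J$-modification lies in }\mathcal F_{s,\mathcal J}\ \big|\ W,X\big).$$
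By invariance of the law and disjointness,
$$\mathbb E\,\Phi_s=\sum_{\mathcal J}\mathbb P(\mathcal F_{s,\mathcal J})\le\mathbb P(P\text{ is $\varepsilon_s$-tight}).$$
If $P$ is a typical $\varepsilon$-witness, Lemma 10 gives an $s$ with $\Phi_s\ge(1+q_s)^{|\mathcal G|}\ge e^{2\beta_sn}$. By Markov's inequality,
$$\mathbb P(P\text{ is a typical $\varepsilon$-witness})\le\sum_se^{-2\beta_sn}\,\mathbb P(P\text{ is $\varepsilon_s$-tight}).$$
Sum over the at most $D^n$ paths, using (6) and Lemma 7. An $\varepsilon$-witness of length $n$ exists with probability at most
$$(s_0+1)2^{-n}+\sum_{s\le s_0}e^{-\beta_sn}.$$
This proves Proposition 6, given Lemma 10.

### Proof of Lemma 10: the common part

In each setting we will choose $s$ and declare some flexible groups *clean*, so that at most $n/(50c)$ groups are not clean. Write $\ell=\ell_s$. Let $\mathcal G$ consist of the $s$-blocks that have fewer than $\ell$ unclean groups and only $L_s$-regular indices. For large $n$,
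$$|\mathcal G|\ge\Big(\frac17-\frac1{50}-\frac1{50}\Big)\frac n{c\ell}\ge\frac n{10c\ell}.$$

Fix $\mathcal J\subseteq\mathcal G$. In the middle third of each block of $\mathcal J$, choose a clean group. Suppose that the resampling shields every index in these blocks. We will find permutations inside the chosen groups after which
$$\widetilde{\operatorname{val}}(H)\le\widetilde{\operatorname{val}}(H-P)+w_{\rm ev}+\tfrac12\varepsilon_sn
\quad\text{and no chosen group is separated.}\tag{7}$$

This suffices. The sums $w_{\rm ev}$ and $w_{\rm odd}$ are unchanged, so (4) and (7) show that $P$ is $\varepsilon_s$-tight. Blocks outside $\mathcal J$ keep their path weights and their values $a_j$, so they remain separated. The new weights therefore lie in $\mathcal F_{s,\mathcal J}$. By Lemma 9(2), the shielding and the required permutations occur with probability at least $q_s^{|\mathcal J|}$.

### Proof of Lemma 10: forests

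Take $s=1$, and let "clean" mean flexible. In a forest,
$$\operatorname{val}(H)-\operatorname{val}(H-P)=\max_N\Big(w(N)+\sum_{v_j\text{ uncovered by }N}b_j\Big),\tag{8}$$
where $N$ ranges over the matchings of $P$. For a witness this equals $w_{\rm ev}$. Apply linear programming duality for bipartite matching to the weights $w_j-b_j-b_{j+1}$. It gives numbers $y_j$ with
$$y_j\ge b_j,\qquad y_j+y_{j+1}\ge w_j,\qquad\sum_jy_j=w_{\rm ev}.$$
In particular $y_j+y_{j+1}=w_j$ for even $j$.

By Lemma 9(3), $0\le\tilde a_j=\tilde b_j\le b_j$ in the blocks of $\mathcal J$. Apply flexibility in each chosen group with $u_j=y_j-\tilde b_j$, and put $\tilde y=y+h$.

By (F1) and (F2), $\tilde y_j\ge\tilde b_j$ and $\tilde y_j+\tilde y_{j+1}\ge\tilde w_j$ for all $j$, with equality in the latter for even $j$. Also $\sum_j\tilde y_j=w_{\rm ev}$. So (8) gives the inequality in (7).

For the indices $i,k$ in (F3), the minus signs in the alternating sum fall on even edges. Therefore
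$$\widetilde{\operatorname{alt}}(i,k)\le\tilde y_i+\tilde y_k\le\tilde a_i+\tilde a_k+2\gamma .$$
Since $2\gamma<\delta$, this proves (7).

### Proof of Lemma 10: general graphs

A *dual solution* consists of numbers $y_v\ge0$ and a finite family of vertex sets $C$ with coefficients $z_C>0$, such that
$$y_u+y_v+\sum_{C\supseteq\{u,v\}}z_C\ge w_{uv}\qquad\text{for every edge }uv.$$
Sets may be repeated. The excess in this inequality is the *slack* of $uv$. The *cost* of the solution is $\sum_vy_v+\sum_Cz_C\lfloor|C|/2\rfloor$.

Every matching has weight at most the cost. If equality holds, its edges have zero slack and each $C$ contains $\lfloor|C|/2\rfloor$ of them. Edmonds' theorem [E] states that some dual solution with all sets of odd cardinality has cost $\operatorname{val}(H)$. Fix such a solution.

Since $P$ is a witness, its even edges lie in an optimal matching $M$. They have zero slack, so
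$$\sum_{C\supseteq e}z_C\le3T\qquad\text{for every moderate edge }e.\tag{9}$$

**Choice of scale.** A *segment* of $C$ is a maximal run of consecutive vertices of $P$ lying in $C$. Its *size* is the number of moderate edges it contains.

For a moderate edge $e$, let $\zeta_s(e)$ be the sum of $z_C$ over those $C\supseteq e$ whose segment containing $e$ has size in $[\ell_s,\ell_{s+1})$. By (9), $\sum_s\zeta_s(e)\le3T$. We can therefore choose $s\le s_0$ with
$$\sum_e\zeta_s(e)\le\frac{3Tn}{s_0}\le\frac{\gamma n}{200c^2}.\tag{10}$$

Call $C$ *large* if it has a segment of size at least $\ell_{s+1}$. Summing (9) over the moderate edges gives
$$\Delta:=\frac12\sum_{C\text{ large}}z_C\le\frac{3Tn}{\ell_{s+1}}\le\min\Big(\frac{\varepsilon_sn}2,\ \frac{\gamma n}{200c}\Big).\tag{11}$$
For an even edge $e$, let $\sigma(e)$ be the sum of $z_C/2$ over the large sets containing exactly one endpoint of $e$. At most one edge of $M$ leaves each $C$, so $\sum_e\sigma(e)\le\Delta$.

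Call a group $\Gamma$ *clean* if it is flexible and
$$\sum_{e\subseteq\Gamma\text{ moderate}}\zeta_s(e)\le\frac\gamma c,\qquad\sum_{e\subseteq\Gamma\text{ even}}\sigma(e)\le\gamma .\tag{12}$$
By (10) and (11), each inequality fails for at most $n/(200c)$ groups. So at most $n/(50c)$ groups are not clean, as required.

Now fix $\mathcal J$ and the chosen groups. Let $H'$ be $H$ with the edges of $E_j$ deleted for all $j$ in blocks of $\mathcal J$. Then $M$ is a matching of $H'$. We change the dual solution in three steps.

**Step 1: remove the small segments.** Let $C$ be a set that is not large. Let $I$ be a segment of $C$ of size less than $\ell$ that meets a chosen group.

Each outer third of the corresponding block has more than $\ell$ clean groups, and hence more than $\ell$ moderate edges. So $I$ lies inside the block. Consequently, in $H'$ the set $I$ induces a path and has no edges to $C\setminus I$.

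This path has a vertex cover of cardinality $\lfloor|I|/2\rfloor$. Replace $C$ by $C\setminus I$, and add $z_C$ to $y$ on that cover. The result is a dual solution for $H'$. Its cost has not increased, because
$$\lfloor|I|/2\rfloor+\lfloor|C\setminus I|/2\rfloor\le\lfloor|C|/2\rfloor .$$
The other segments of $C$ are unaffected.

Do this for all such pairs $(C,I)$. The cost cannot fall below $w(M)$, so it is still $w(M)$, and the even edges still have zero slack.

**Step 2: remove the large sets.** Discard each large $C$, and add $z_C/2$ to $y_v$ for every $v\in C$. This gives a dual solution $(y,z)$ for $H'$ of cost $w(M)+\Delta$. Each even edge $e$ now has slack $\sigma(e)$.

Let $\Gamma$ be a chosen group and let $e_j\subseteq\Gamma^\circ$. If a remaining set contains $e_j$, then its segment through $e_j$ has size in $[\ell_s,\ell_{s+1})$. That segment is an interval containing $e_j$ and some moderate edge. By the definition of $\Gamma^\circ$, it contains a moderate edge of $\Gamma$. So (12) gives
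$$\sum_{\text{remaining }C\supseteq e_j}z_C\le\frac\gamma c\qquad(e_j\subseteq\Gamma^\circ).\tag{13}$$

**Step 3: permute.** Write $y_j=y_{v_j}$. On a moderate edge of a chosen group,
$$y_j+y_{j+1}\le w_j+\sigma(e_j)\le3T+1 .$$
Apply flexibility in each chosen group with $u_j=y_j$, and put $\tilde y=y+h$. By (F2), $\tilde y\ge0$.

The pair $(\tilde y,z)$ is a dual solution for the new weights on all of $H$:

* path edges keep their slack, by (F1);
* edges of $H$ outside $H'$ have $\tilde w\le0$, by shielding;
* for every other edge, neither its weight nor the values of $y$ at its endpoints have changed.

Since $\sum_jh_j=0$, the cost is still $w(M)+\Delta=\operatorname{val}(H-P)+w_{\rm ev}+\Delta$. No weight in $H-P$ has changed. With (11), this proves the inequality in (7).

Finally, take $i,k$ from (F3) in a chosen group $\Gamma$. In $\widetilde{\operatorname{alt}}(i,k)$ the odd edges have plus signs and the even edges have minus signs. By (13) and Step 2, for $i\le j<k$,
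$$\tilde w_j\le\tilde y_j+\tilde y_{j+1}+\gamma/c\quad(j\text{ odd}),\qquad
\tilde w_j\ge\tilde y_j+\tilde y_{j+1}-\sigma(e_j)\quad(j\text{ even}).$$
Telescoping and using (12),
$$\widetilde{\operatorname{alt}}(i,k)\le\tilde y_i+\tilde y_k+\gamma+\gamma\le4\gamma<\delta .$$
So $\Gamma$ is not separated. This proves (7) and Lemma 10, and completes the proof of Theorem 1. ∎

## 6. Galton–Watson trees: proof of Theorem 2

**Extremal messages.** At depth $r$, put $Z_r^-(v)=X_v$ and $Z_r^+(v)=+\infty$. At smaller depths, put
$$Z_r^\pm(v)=\max\Big(X_v,\ \max_{u\text{ child of }v}\big(W_{vu}-Z_r^\mp(u)\big)\Big).\tag{14}$$

Truncate the tree at depth $r$ and delete any set $A$ of vertices at that depth. By (2) and induction, for each remaining $v$, the sum of $X_v$ and the bonus of $v$ in its own subtree lies in $[Z_r^-(v),Z_r^+(v)]$.

These intervals decrease with $r$. Their endpoints converge to finite limits $Z^-(v)\le Z^+(v)$, which again satisfy (14). Let $(Z^-,Z^+)$ have the law of this pair at a non-root vertex. We show that $Z^-=Z^+$ almost surely.

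**The invariant.** At the root $o$, put $Y^\pm=\max_u(W_{ou}-Z^\mp(u))$, with $\max\emptyset=-\infty$. Ties have probability zero, since $\omega$ is atomless. Sum over the child attaining the maximum, and use $k\pi(k)=\mu\hat\pi(k-1)$. This gives
$$\mathbb P(Y^+>X_o)=\mu\,\mathbb P(W>Z_1^-+Z_2^+),\qquad\mathbb P(Y^->X_o)=\mu\,\mathbb P(W>Z_1^++Z_2^-).$$
Here $W\sim\omega$, the pairs $(Z_i^-,Z_i^+)$ are copies of $(Z^-,Z^+)$, and these three objects are independent.

The two right-hand sides are equal by symmetry; this is the invariant of [KL]. Since $Y^-\le Y^+$, it follows that
$$\mathbb P(Y^-\le X_o<Y^+)=0.\tag{15}$$

**Moving the gap.** Suppose that $\mathbb P(Z^-<Z^+)>0$. Then $\hat\pi(0)<1$, and for some $\delta>0$ the set
$$\mathcal U=\{t\in\mathbb R:\ \mathbb P(Z^-<t-\delta,\ Z^+>t+\delta)>0\}$$
is nonempty. Let $x_*=\inf\operatorname{supp}\xi\ge-\infty$. Since $Z^-\ge x_*$, every $t\in\mathcal U$ satisfies $t-\delta>x_*$.

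For $t\in\mathcal U$ and $s\in\operatorname{supp}\omega$, we claim:

* (i) $\xi([s-t-\delta,s-t+\delta])=0$;
* (ii) if $s-t>x_*$, then $s-t\in\mathcal U$.

The inequalities defining $\mathcal U$ are strict. So, with positive probability, a given child and its edge satisfy
$$W-Z^+<s-t-\delta,\qquad W-Z^->s-t+\delta .$$
With positive probability, the root has at least one child and all its children satisfy this. Then $Y^-<s-t-\delta$ and $Y^+>s-t+\delta$. As $X_o$ is independent of $(Y^-,Y^+)$, (15) gives (i).

If $s-t>x_*$, then (i) implies $\mathbb P(X<s-t-\delta)>0$. The same construction at a non-root vertex, together with (14), gives (ii).

Now take any $t\in\mathcal U$. On the event that defines it, $Z^+(v)>X_v$. So some child $u$ has $W_{vu}-Z^-(u)>t+\delta$. Hence there is $s\in\operatorname{supp}\omega$ with $s-t>x_*$. By (ii), the set
$$\mathcal U_s=\{t\in\mathcal U:\ s-t\in\mathcal U\}$$
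is nonempty. It is invariant under $t\mapsto s-t$.

Since $\omega$ is atomless, there is $s'\in\operatorname{supp}\omega$ with $0<|s-s'|<\delta$. Let $t\in\mathcal U_s$. Then $s'-t>s-t-\delta>x_*$, so $s'-t\in\mathcal U$ by (ii). Also $s-(s'-t)>t-\delta>x_*$, so a second use of (ii) gives $s'-t\in\mathcal U_s$.

Thus $\mathcal U_s$ is invariant under both reflections, and hence under translation by $\pm(s-s')$. Countably many of the $\xi$-null intervals in (i) then cover $\mathbb R$, a contradiction. So $Z^-=Z^+$ almost surely.

**Conclusion.** Fix an edge $e$ whose endpoints have depth at most $d$. Consider its threshold (3) in the tree truncated at depth $r$, with a set $A$ deleted at that depth. The threshold is obtained from the subtree bonuses at depth $d+1$ by finitely many applications of (2). It therefore converges as $r\to\infty$, uniformly in $A$, to a limit that does not involve $W_e$. Almost surely $w_e$ differs from this limit.

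So, for some $r$, all optimal matchings of the truncated tree agree at $e$, under all boundary conditions. For large $r'$, every optimal matching of a graph $\Lambda_{r'}-A'$ with $A'\subseteq S_{r'}$ restricts to one of these. Hence $e$ is $r'$-determined. ∎
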